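# Optimal finite-sample bounds for PCA in the single-spike model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nadler (2008) proved finite-sample bounds for the leading eigenvalue and eigenvector of PCA when the signal exceeds the norm of the noise. In the same model we prove bounds for every signal strength and every aspect ratio, without logarithmic or $N^\varepsilon$ losses. For Gaussian factors the bounds are optimal up to universal constants, jointly in the sample size, dimension, signal strength and confidence level. Above the critical window we also obtain the exact leading constants, through a quantitative Gaussian coupling. Finally, we find the exponential order of the probability of Nadler's "loss of tracking" near the threshold.

## 1. Setting and results

We observe $x^i=u_iv+\sigma\xi^i\in\mathbb R^p$ for $i=1,\dots,n$, where the $\xi^i$ are independent standard Gaussian vectors. We consider two versions of the model.

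- **(F)** The factors $u_i$ are arbitrary fixed numbers, and $\ell=\|v\|^2\sum_i u_i^2/(n\sigma^2)$. This is the setting of [N, Theorem 2.1], where $\ell=\kappa^2/\sigma^2$. By conditioning, it covers any factors independent of the noise.
- **(G)** The $u_i$ are i.i.d. $N(0,1)$, independent of the noise, and $\ell=\|v\|^2/\sigma^2$.

Let $\hat\lambda$ be the top eigenvalue of $(n\sigma^2)^{-1}\sum_i x^i(x^i)^T$. Let $\theta$ be the angle between its eigenvector and $v$. Put
$$N=\min(n,p),\quad \gamma=p/n,\quad \omega=\ell/\sqrt\gamma,\quad \alpha=n^{-1/2},\quad\beta=p^{-1/2}.$$
The phase transition is at $\omega=1$. The constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, are universal unless indicated otherwise.

### 1.1 Previous results

Nadler's Theorem 2.1 assumes $n\le p$ and, essentially, $\ell>(1+\sqrt\gamma)^2+\gamma$. Its upper and lower bounds do not meet as $n,p\to\infty$. The phase transition and the limiting values are due to [BBP, BS, P]. The strongest later results I know are the following.

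- Bloemendal, Knowles, Yau and Yin [BKYY] bound the eigenvalue and the overlap on both sides of the transition. Their bounds lose a factor $N^\varepsilon$, hold with probability $1-N^{-D}$ for $N\ge N_0(\varepsilon,D)$, and require $n^{1/C}\le p\le n^C$. They expect these bounds to be optimal up to that loss, but do not prove it. They also obtain a $\chi^2$ limit law for subcritical overlaps.
- Bao, Ding, Wang and Wang [BDWW] prove a joint central limit theorem for the eigenvalue and overlap when $p\asymp n$ and $\omega-1\ge N^{-1/3+\varepsilon}$.
- In the critical window, limit laws are known for the eigenvalue [BV] and, for deformed GOE/GUE matrices, for the overlap [BWZ].
- Among nonasymptotic results, Ledoux and Rider [LR] give eigenvalue tails at the correct scale when $\ell=0$. Peng [Pe] bounds spiked eigenvalues at scale $n^{-1/2}$. Koltchinskii and Lounici [KL] treat eigenvectors in the perturbative regime. Bandeira, Cipolloni, Schröder and van Handel [BCSH] locate the transition in very general models, but not at the fluctuation scale.

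Several of these works allow many spikes or non-Gaussian noise. The results below concern Nadler's model, with one spike and Gaussian noise. The universal constants are not computed.

### 1.2 New results

For $\omega>1$ put $q=1/\omega$, $\delta=1-q$, and
$$\lambda_*=(1+\ell)\Big(1+\frac\gamma\ell\Big),\qquad T_*=\frac{\gamma(1+\ell)}{\ell^2-\gamma},\qquad R_*=\frac1{1+T_*},$$
$$\tau_1^2=\frac{2(1+\ell)^2(1-q^2)}n,\qquad \tau_2^2=\frac{2[(\alpha+\beta q)^2+(\beta+\alpha q)^2]}{(1-q^2)^3}\asymp\frac1{N\delta^3}.$$

**Theorem 1 (above the critical window).** Let $\omega>1$. On an extension of the probability space there is a centered Gaussian vector $(Z_1,Z_2)$ with the following property. For $1\le t\le c_0N\delta^3$, with probability at least $1-e^{-t}$,
$$\Big|\frac{\hat\lambda-\lambda_*}{\tau_1}-Z_1\Big|+\Big|\frac1{\tau_2}\log\frac{\tan^2\theta}{T_*}-Z_2\Big|\le\frac{Ct}{\sqrt{N\delta^3}}.$$
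Here $c_0>0$ is universal. Both variances equal $1$ in model (G) and are at most $1$ in model (F).

In particular, with probability at least $1-3e^{-t}$,
$$\max\Big\{\frac{|\hat\lambda-\lambda_*|}{\tau_1},\ \frac1{\tau_2}\Big|\log\frac{\tan^2\theta}{T_*}\Big|\Big\}\le\sqrt{2t}+\frac{Ct}{\sqrt{N\delta^3}}.\tag{1}$$
This controls both $\sin^2\theta$ and $\cos^2\theta$ in relative error.

In model (G), Theorem 1 gives the joint central limit theorem under the sole condition $N\delta^3\to\infty$, with no relation between $n$ and $p$. Taking $t=\log(N\delta^3)$ bounds the Kolmogorov distance of each marginal from $N(0,1)$ by $C\log(N\delta^3)/\sqrt{N\delta^3}$.

For the other regimes, put
$$\eta=(t/N)^{1/3},\qquad \rho_t=\frac{1+\ell}{p\,(|1-\omega|+\eta)^2}.$$

**Theorem 2 (in and below the window).** In either model there is a random variable $U$ with $U/n\sim\mathrm{Beta}(\frac12,\frac{n-1}2)$ such that the following holds. Let $K\ge1$, $1\le t\le c_KN$ and $\omega\le1+K\eta$. Then, with probability at least $1-e^{-t}$,
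$$|\hat\lambda-(1+\sqrt\gamma)^2|\le C_K\sqrt\gamma\,\eta^2,\qquad c_K\min(t,U)\,\rho_t\le\cos^2\theta\le C_K\,t\rho_t .$$

These error bounds cannot be improved by any other choice of centering. Let $W_t(Y)$ be the infimum of the lengths of deterministic intervals that contain $Y$ with probability at least $1-e^{-t}$.

**Theorem 3 (optimality).** In model (G), for all $n,p,\ell$ and all $C\le t\le cN$:

| | $W_t(\hat\lambda)\asymp$ | $W_t(\cos^2\theta)\asymp$ |
|---|---|---|
| $\omega\ge1+\eta$ | $(1+\ell)\sqrt{\delta t/n}$ | $R_*(1-R_*)\sqrt{t/(N\delta^3)}$ |
| $\omega\le1+\eta$ | $\sqrt\gamma\,\eta^2$ | $t\rho_t$ |

Nadler observed that PCA can lose track of a supercritical signal when a noise eigenvalue overtakes it. The last theorem gives the probability of losing track.

**Theorem 4 (loss of tracking).** Consider either model with $\omega>1$. If $N\delta^3\ge C$, then
$$\mathbb P(\cos^2\theta\le R_*/2)\le e^{-cN\delta^3}.$$
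Conversely, for every $\varepsilon>0$, if $C_\varepsilon N^{-1/3}\le\delta\le1/C_\varepsilon$, then
$$\mathbb P(\cos^2\theta\le\varepsilon R_*)\ge e^{-C_\varepsilon N\delta^3}.$$

**Method.** We use the bidiagonal model [S, DE], in which the spike changes only one entry, as observed in [BV]. Estimating its noise by summation by parts follows [RRV, LR]. We then perturb around an explicit geometric eigenvector, in an energy norm adapted to $\delta$. Two deterministic inequalities (Lemma 9) transfer the result from the edge of the critical window to all weaker signals.

## 2. The Jacobi matrix

All the theorems concern $N$ larger than a universal constant, and we assume this throughout.

### 2.1 Reduction

Rotate so that $v$ lies along the first axis. The $n\times p$ data matrix divided by $\sigma$ is $X=(x,X')$, where $X'$ is standard Gaussian and independent of the column $x$. Put $A=\|x\|^2$ and $A_*=\mathbb EA=n(1+\ell)$.

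Rotate $x$ to $\sqrt A\,e_1$. Then bidiagonalize $X'$ by Householder reflections, with those on the left fixing $e_1$. This turns $XX^T$ into $J\oplus0$, where $J$ is the $N\times N$ symmetric tridiagonal matrix with
$$J_{11}=A+a_1^2,\qquad J_{kk}=a_k^2+b_{k-1}^2\ \ (k\ge2),\qquad J_{k,k+1}=a_kb_k .$$
The variables $A$, $a_k\sim\chi_{p-k}$ and $b_k\sim\chi_{n-k}$ are independent, with $\chi_0=0$.

Extend $(J-(n+p)I)/\sqrt{np}$ by zero to $\ell^2(\mathbb N)$, and write it as $H(\hat w)$, where
$$H(w)=H_0+we_1e_1^T+V,\qquad \hat w=\frac{A-n}{\sqrt{np}} .$$
Here $H_0$ has ones on the two off-diagonals and zeros elsewhere. The bounded tridiagonal operator $V$ depends only on the $a_k$ and $b_k$.

Let $\mu(w)$ be the top eigenvalue of the $N\times N$ block of $H(w)$. Any positive Rayleigh quotient of $H(w)$ is a lower bound for $\mu(w)$. The block has positive off-diagonal entries, so its top eigenvector $f=f(w)$ can be normalized by $f_1=1$. Put $Q(w)=\|f(w)\|^{-2}$.

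Applying $X^T$ to a top eigenvector of $XX^T$ gives a top eigenvector of $X^TX$. Hence
$$n\hat\lambda=n+p+\sqrt{np}\,\mu(\hat w),\qquad\cos^2\theta=\frac{A\,Q(\hat w)}{n\hat\lambda}.\tag{2}$$

### 2.2 Gaussian coupling

Write $O_r(y)$ for a random variable whose $L^r$ norm is at most $Cy$. Gaussian concentration gives $\chi_d=\sqrt d+O_r(\sqrt r)$.

**Lemma 5.** One can couple $\chi_d^2$ with a standard normal $G$ so that $\chi_d^2=d+\sqrt{2d}\,G+O_r(r)$ for all $r\ge1$.

*Proof.* Let $d\ge1$ and let $B$ be a Brownian motion in $\mathbb R^d$. By Itô's formula, $|B_1|^2=d+2\int_0^1|B_u|\,d\tilde B_u$ for a real Brownian motion $\tilde B$. Take $G=\int_0^1\sqrt{2u}\,d\tilde B_u$. The error is $2\int_0^1(|B_u|-\sqrt{ud})\,d\tilde B_u$, and its integrand is $O_r(\sqrt r)$. Apply the Burkholder–Davis–Gundy inequality, whose constant for continuous martingales is $C\sqrt r$ when $r\ge2$, and then Minkowski's inequality. ∎

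Couple $a_k^2$ with $G_{2k-1}$ and $b_k^2$ with $G_{2k}$, and complete these to an i.i.d. standard normal sequence $(G_j)_{j\ge1}$. There is also an independent centered Gaussian $G_0$ with
$$A=A_*+(1+\ell)\big(\sqrt{2n}\,G_0+O_r(r)\big).\tag{3}$$
In (G), $A=(1+\ell)\chi_n^2$ and $\operatorname{Var}G_0=1$. In (F), $A=(\sqrt{n\ell}+g)^2+\chi^2_{n-1}$ with $g$ standard normal. This gives (3) with $\operatorname{Var}G_0\le(1+2\ell)/(1+\ell)^2\le1$.

Define a symmetric tridiagonal matrix $\Gamma$ by
$$\Gamma_{kk}=\sqrt2\,(\alpha G_{2k-1}+\beta G_{2k-2}1_{k\ge2}),\qquad\Gamma_{k,k+1}=(\beta G_{2k-1}+\alpha G_{2k})/\sqrt2 .$$

**Lemma 6.** Let $j\in\{k,k+1\}$.

1. $\mathbb EV_{kk}\le0$, and $\min(k,N)/(2N)\le-\mathbb EV_{k,k+1}\le1$.
2. $\mathbb E\exp(y(V_{kj}-\mathbb EV_{kj}))\le e^{Cy^2/N}$ for $|y|\le cN$.
3. $V_{kj}-\Gamma_{kj}=O_r((k+r)/N)$ for $1\le r\le N$. In particular $|\mathbb EV_{kj}|\le Ck/N$. Also $V_{11}-\Gamma_{11}=O_r(r/\sqrt{np})$.

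*Proof.* Outside the $N\times N$ block we have $k\ge N$, the diagonal entries of $V$ are $0$, and the off-diagonal entries are $-1$. All claims are immediate there. Inside the block,
$$V_{kk}=\frac{a_k^2-p+(b_{k-1}^2-n)1_{k\ge2}}{\sqrt{np}},\qquad V_{k,k+1}=\frac{a_kb_k}{\sqrt{np}}-1 .$$

Part 1 follows from these formulas and $\mathbb Ea_kb_k\le\sqrt{(p-k)(n-k)}$.

Concentration of the $\chi$ variables shows that the centered entries are $O_r(\sqrt{r/N}+r/N)$ for all $r\ge1$. Expanding the exponential gives part 2.

For $r\le2N$, Lemma 5 gives
$$a_k^2-p=\sqrt{2p}\,G_{2k-1}+O_r(k+r),\qquad b_k^2-n=\sqrt{2n}\,G_{2k}+O_r(k+r).$$
This proves part 3 on the diagonal. Off the diagonal, put $a=a_k/\sqrt p$ and $b=b_k/\sqrt n$. Then
$$ab-1=\tfrac12\big[(a^2-1)+(b^2-1)-(a-b)^2\big].$$
Since $|a-b|\le|a^2-1|+|b^2-1|$, we have $(a-b)^2=O_r((k+r)/N)$. ∎

### 2.3 The noise in the energy norm

For $f\in\ell^2$ put
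$$D(f)=\sum_{k\ge1}(f_{k+1}-f_k)^2,\qquad\|f\|_\delta^2=D(f)+\delta^2\|f\|^2 .$$
If $f_1=0$, then $\langle f,H_0f\rangle=2\|f\|^2-D(f)$.

**Lemma 7.** Let $\delta\in(0,1)$ be arbitrary, let $1\le t\le c_0N\delta^3$, and put $s=\sqrt{t/(N\delta^3)}$. With probability at least $1-e^{-t}/2$, the following hold for all $f\in\ell^2$.

(a) $\langle f,Vf\rangle\le\frac78D(f)+\frac14\delta^2\|f\|^2$.

(b) $|\langle f,Vh\rangle|\le Cms\sqrt\delta\,\|f\|_\delta$ whenever $|h_k|+\delta^{-1}|h_{k+1}-h_k|\le me^{-\delta k/2}$ for all $k$.

*Proof.* Split $\mathbb N$ into consecutive blocks $I_1,I_2,\dots$ of length $L=\lceil1/\delta\rceil$. Put
$$|f|_j^2=\sum_{k\in I_j}(f_k^2+f_{k+1}^2),\qquad|\nabla f|_j^2=\sum_{k\in I_j}(f_{k+1}-f_k)^2 .$$
Let $\tilde V=V-\mathbb EV$. Let $M_j$ be the largest absolute value of a sum of $\tilde V_{kk}$, or of $\tilde V_{k,k+1}$, over an initial segment of $I_j$. Each of these two sequences has independent terms. Lemma 6(2) and Doob's inequality give
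$$\mathbb P(M_j>y)\le4\exp\big(-cN\min(\delta y^2,y)\big).\tag{4}$$

If the initial partial sums of $(y_k)$ on a block are bounded by $M$, summation by parts within the block gives
$$\Big|\sum y_kg_k\Big|\le M\Big(L^{-1}\sum|g_k|+2\sum|g_{k+1}-g_k|\Big).$$
Apply this with $g_k=f_kh_k$, $f_kh_{k+1}$ and $f_{k+1}h_k$. By Cauchy–Schwarz,
$$|\langle f,\tilde Vh\rangle|\le C\sum_jM_j\big(\delta|f|_j|h|_j+|\nabla f|_j|h|_j+|f|_j|\nabla h|_j\big).\tag{5}$$

(a) By (5) and Young's inequality,
$$\langle f,\tilde Vf\rangle\le\tfrac18D(f)+\sum_j\big(\tfrac1{16}\delta^2+C'M_j^2\big)|f|_j^2 .$$
Put $x_j=\min((j-1)L/N,1)$. Lemma 6(1) and the inequality $-2ab\le\frac34(a-b)^2-\frac12(a^2+b^2)$ give
$$\langle f,(\mathbb EV)f\rangle\le\tfrac34D(f)-\tfrac14\sum_jx_j|f|_j^2 .$$
Since $\sum_j|f|_j^2\le2\|f\|^2$, statement (a) holds if $C'M_j^2\le(\delta^2+x_j)/16$ for every $j$.

When $(j-1)L\ge N$ we have $M_j=0$. For the other $j$, (4) bounds the failure probability by $4e^{-cN\delta^3-c(j-1)}$. These bounds sum to at most $e^{-t}/4$ if $c_0$ is small.

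(b) By (4), $M_j=O_t(\sqrt{t/(N\delta)}+t/N)=O_t(s\delta)$. By Markov's inequality, $\sum_je^{-j/2}M_j\le Cs\delta$ with probability at least $1-e^{-t}/4$. Also
$$|h|_j+\delta^{-1}|\nabla h|_j\le Cm\delta^{-1/2}e^{-j/2}.$$
So (5) gives the claim for $\tilde V$.

For the mean, Lemma 6(3) gives $\|(\mathbb EV)h\|\le Cm\delta^{-3/2}/N$. Since $\|f\|\le\|f\|_\delta/\delta$, its contribution is at most $Cms^2\sqrt\delta\,\|f\|_\delta$. ∎

## 3. Above the window

### 3.1 A deterministic expansion

For any $q\in(0,1)$ put $\delta=1-q$ and
$$\mu_0=q+\frac1q=2+\frac{\delta^2}q,\qquad\varphi_k=q^{k-1},\qquad\psi=\frac{q^2}{1-q^2}\,\partial_q\varphi .$$
Then $\psi_1=0$, and direct computation gives
$$(\mu_0-H_0)\varphi=\frac{e_1}q,\qquad(\mu_0-H_0)\psi=\varphi-\frac{e_1}{1-q^2},\tag{6}$$
$$\|\varphi\|^2=\frac1{1-q^2},\qquad\|\varphi\|_\delta^2\le2\delta,\qquad\langle\psi,\varphi\rangle=\frac{q^3}{(1-q^2)^3},\qquad\|\psi\|\asymp\frac{q^2}{\delta^{5/2}}.$$
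The condition in Lemma 7(b) holds for $\varphi$ with $m=C$, and for $\psi$ with $m=Cq^2/\delta^2$.

**Proposition 8.** Suppose that (a) and (b) of Lemma 7 hold, that $|w-1/q|\le Cs\delta/q$, and that $c_0$ is small enough. Put $\Delta=\mu(w)-\mu_0$ and $\Lambda=w-1/q+\langle\varphi,V\varphi\rangle$. Then
$$\Delta=(1-q^2)\Lambda+O(qs^2\delta^2),\tag{7}$$
$$\|f(w)\|^2=\frac1{1-q^2}+2\langle\psi,V\varphi\rangle-2\Delta\langle\psi,\varphi\rangle+O(q^2s^2/\delta).\tag{8}$$
Moreover, $\Delta=O(s\delta^2/q)$ and $\|f(w)\|^2=(1-q^2)^{-1}+O(q^2s/\delta)$.

*Proof.* Write $H=H(w)$, $\mu=\mu(w)$ and $f=\varphi+z$, so that $z_1=0$. By (b), $\Lambda=O(s\delta/q)$. By (a), for every $y\ge\mu_0-\delta^2/(4q)$,
$$\langle z,(y-H)z\rangle\ge\tfrac18D(z)+\frac{\delta^2}{2q}\|z\|^2\ge\frac cq\|z\|_\delta^2 .\tag{9}$$
When $q<1/2$, the last step uses $D(z)\le4\|z\|^2$.

*Step 1: the size of $\Delta$.* The Rayleigh quotient of $\varphi$ gives $\Delta\ge(1-q^2)\Lambda\ge-Cs\delta^2/q$. Thus (9) applies at both $y=\mu$ and $y=\mu_0$. Next,
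$$\Delta\|f\|^2=\Lambda+2\langle z,V\varphi\rangle-\langle z,(\mu_0-H)z\rangle\le\frac{Cs\delta}q-\frac c{2q}\|z\|_\delta^2 .$$
If $\Delta\ge0$, this forces $\|z\|^2\le Cs/\delta\le\|\varphi\|^2/4$. Then $\|f\|^2\ge c/\delta$, so $\Delta\le Cs\delta^2/q$. In all cases $\Delta=O(s\delta^2/q)$.

*Step 2: the size of $z$.* The eigenvalue equation is
$$(\mu-H)z=V\varphi-\Delta\varphi+(w-1/q)e_1.\tag{10}$$
Since $z_1=0$, we have $|\langle z,\varphi\rangle|\le q\|\varphi\|\|z\|\le q\delta^{-3/2}\|z\|_\delta$. Pairing (10) with $z$ therefore gives
$$\frac cq\|z\|_\delta^2\le\langle z,V\varphi\rangle-\Delta\langle z,\varphi\rangle\le Cs\sqrt\delta\,\|z\|_\delta .$$
So $\|z\|_\delta\le Cqs\sqrt\delta$, and the middle expression is $O(qs^2\delta)$.

*Step 3: the expansions.* Pairing $Hf=\mu f$ with $\varphi$ gives
$$\Delta\|\varphi\|^2=\Lambda+\langle z,V\varphi\rangle-\Delta\langle z,\varphi\rangle,$$
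which proves (7). Pairing (10) with $\psi$ and using (6) gives
$$\langle\varphi,z\rangle=\langle\psi,V\varphi\rangle-\Delta\langle\psi,\varphi\rangle+\langle\psi,Vz\rangle-\Delta\langle\psi,z\rangle .$$
The first two terms are $O(q^2s/\delta)$. The last two terms, and also $\|z\|^2$, are $O(q^2s^2/\delta)$. Expanding $\|\varphi+z\|^2$ proves (8) and the final claim. ∎

### 3.2 Proof of Theorem 1

Take $q=1/\omega$. Put
$$\Xi=\sqrt2\sum_{j\ge0}q^jG_j,\qquad \dot w=\frac{\sqrt2(\alpha+\beta q)}qG_0 .$$
Let $\Xi'=\partial_q\Xi$. Derivatives in $q$ are always taken with the $G_j$ fixed. From the definition of $\Gamma$,
$$\dot\Lambda:=\dot w+\langle\varphi,\Gamma\varphi\rangle=\frac{\alpha+\beta q}q\,\Xi .$$

Note that $(1+\ell)\beta=(\alpha+\beta q)/q$ and $\sum_ke^{-\delta k}(k+t)/N\le Cs^2\delta$. Apply (3) and Lemma 6(3) with $r=t$, followed by Minkowski's and Markov's inequalities. With probability at least $1-e^{-t}/2$,
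$$G_0=O(\sqrt t),\qquad\langle\varphi,\Gamma\varphi\rangle=O\big((\alpha+\beta q)\sqrt{t/\delta}\big),$$
$$\hat w-\frac1q-\dot w=O\Big(\frac{t(1+\ell)}{\sqrt{np}}\Big)=O\Big(\frac t{Nq}\Big),$$
$$\langle\varphi,(V-\Gamma)\varphi\rangle=O\Big(\frac t{\sqrt{np}}+qs^2\delta\Big),\qquad\langle\psi,(V-\Gamma)\varphi\rangle=O\Big(\frac{q^2s^2}\delta\Big).$$
In the bound on $\langle\varphi,(V-\Gamma)\varphi\rangle$, the $(1,1)$ entry is treated separately, and every other term carries a factor $q$.

Intersect this event with the event of Lemma 7. Proposition 8 then applies with $w=\hat w$.

**The eigenvalue.** Put $\dot\mu=(1-q^2)\dot\Lambda$. By (7),
$$\Delta=\dot\mu+O\big(s^2\delta^2+\delta t(1+\ell)/\sqrt{np}\big).\tag{11}$$
By (2), $\hat\lambda-\lambda_*=\sqrt\gamma\,\Delta$. The main term is $\sqrt\gamma\,\dot\mu=\tau_1Z_1$, where
$$Z_1=\sqrt{(1-q^2)/2}\;\Xi.$$
Since $\sqrt{p/N}=\max(1,\sqrt\gamma)\le1+\ell$, the error in $\hat\lambda$ is
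$$O\Big(\frac{(1+\ell)t}{\delta\sqrt{nN}}\Big)=O\Big(\frac{\tau_1t}{\sqrt{N\delta^3}}\Big).$$

**The angle.** Put $\nu=n\hat\lambda$, $E=\|f(\hat w)\|^2-1$ and $T=\tan^2\theta$. By (2),
$$T=\frac{(\nu-A)+\nu E}A,\qquad1+T=\frac{\nu(1+E)}A.\tag{12}$$

Call a quantity $y$ *regular*, with value $y_*>0$ and linear term $\dot y$, if
$$y=y_*+\dot y+O(s^2y_*)\quad\text{and}\quad\dot y=O(sy_*).$$
For small $s$, sums, products and quotients of regular quantities are regular. Their linear terms obey the usual rules of differentiation. We check three quantities.

- $A$ is regular, with $\dot A=\sqrt{np}\,\dot w=\sqrt2\alpha G_0A_*$.
- $E$ is regular, with $E_*=q^2/(1-q^2)$ and $\dot E=2\langle\psi,\Gamma\varphi\rangle-2\dot\mu\langle\psi,\varphi\rangle$. This follows from Proposition 8, because the error in (11) is $O(s^2\delta^2/q)$.
- $\nu-A=\sqrt{np}\,(\sqrt\gamma+\mu(\hat w)-\hat w)$ is regular, with value $\sqrt{np}\,(\sqrt\gamma+q)$. Indeed, (7) and $t/\sqrt{np}\le\sqrt\gamma\,s^2$ give
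$$\mu(\hat w)-\hat w-q=(1-q^2)\langle\varphi,\Gamma\varphi\rangle-q^2\dot w+O\big((\sqrt\gamma+q)s^2\big).$$
The linear term equals $\dot\mu-\dot w$, and it is $O((\alpha+\beta q)\sqrt t)=O((\sqrt\gamma+q)s)$.

Hence $\nu$ is regular, with $\nu_*=np(\alpha+\beta q)(\beta+\alpha q)/q$ and $\dot\nu=\sqrt{np}\,\dot\mu$. By (12), $T$ is regular with value $T_*$, and
$$\frac{\dot T}{1+T_*}=\frac{\dot\nu}{\nu_*}+(1-q^2)\dot E-\frac{\dot A}{A_*}.$$

We have $\dot\nu/\nu_*=\alpha\beta(1-q^2)\Xi/(\beta+\alpha q)$. Also $2(1-q^2)\langle\psi,\Gamma\varphi\rangle=q^2\partial_q\langle\varphi,\Gamma\varphi\rangle$ and $-\dot A/A_*=q^2\partial_q\dot w$. Therefore
$$(1-q^2)\dot E-\frac{\dot A}{A_*}=q^2\partial_q\dot\Lambda-\frac{2q^3\dot\Lambda}{1-q^2}=-\alpha\Xi+q(\alpha+\beta q)\Big(\Xi'-\frac{2q\Xi}{1-q^2}\Big).$$
Add these expressions and divide by $T_*/(1+T_*)=q(\alpha+\beta q)/(\beta+\alpha q)$. The result is
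$$\frac{\dot T}{T_*}=(\beta+\alpha q)\Big(\Xi'-\frac{q\Xi}{1-q^2}\Big)-(\alpha+\beta q)\frac\Xi{1-q^2}=:\tau_2Z_2 .$$

In model (G),
$$\operatorname{Var}\Xi=\frac2{1-q^2},\qquad\operatorname{Cov}(\Xi,\Xi')=\frac{2q}{(1-q^2)^2},\qquad\operatorname{Var}\Xi'=\frac{2(1+q^2)}{(1-q^2)^3}.$$
So $\Xi'-q\Xi/(1-q^2)$ and $\Xi/(1-q^2)$ are uncorrelated, and each has variance $2(1-q^2)^{-3}$. Thus $Z_1$ and $Z_2$ have variance $1$. In model (F) the only change is that $G_0$ has smaller variance.

Finally, $\log(T/T_*)=\tau_2Z_2+O(s^2)$, and $s^2/\tau_2\asymp t/\sqrt{N\delta^3}$. ∎

## 4. In and below the window

**Lemma 9.** For $w<w_1$,
$$Q(w)Q(w_1)\le\Big(\frac{\mu(w_1)-\mu(w)}{w_1-w}\Big)^2.$$
Moreover, $w\mapsto Q(w)^{-1/2}$ is convex on $\mathbb R$.

*Proof.* The two eigenvalue equations give $(\mu(w_1)-\mu(w))\langle f(w),f(w_1)\rangle=w_1-w$. The first claim follows by Cauchy–Schwarz.

The second claim is a form of the classical positivity of the Schwarzian derivative of a Pick function. Let $\zeta_i$ be the eigenvalues of the block with its first row and column removed. They are all smaller than $\mu(w)$. Taking a Schur complement gives $w=F(\mu(w))$ and $\|f(w)\|^2=F'(\mu(w))$, where
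$$F(\mu)=\mu-V_{11}-\sum_i\frac{c_i}{\mu-\zeta_i},\qquad c_i\ge0 .$$
With $S_k=\sum_ic_i(\mu-\zeta_i)^{-k}$,
$$\frac{d^2}{dw^2}Q^{-1/2}=\frac{2F'F'''-3(F'')^2}{4(F')^{7/2}}=\frac{3[(1+S_2)S_4-S_3^2]}{(F')^{7/2}}\ge0,$$
again by Cauchy–Schwarz. ∎

**Proof of Theorem 2.** Constants in this proof may depend on $K$. Put
$$\delta_1=\max(c_0^{-1/3},K+2)\,\eta,\qquad w_1=\frac1{1-\delta_1}.$$
For small $c_K$ we have $\delta_1\le1/2$ and $\omega\le2$. Apply Lemma 7 with $\delta_1$, and Proposition 8 with $q=1/w_1$ and $w=w_1$. With probability at least $1-e^{-t}/2$,
$$\mu(w_1)\le2+C\eta^2,\qquad Q(w_1)\asymp\eta .$$

On this event the corresponding vector $\psi$ satisfies $\|\psi\|^2\asymp\eta^{-5}$ and $D(\psi)+|\langle\psi,V\psi\rangle|\le C\eta^{-3}$. Since $\psi_1=0$, its Rayleigh quotient gives $\mu(w)\ge2-C\eta^2$ for every $w$.

By (3), with probability at least $1-e^{-t}/2$ we also have $A\asymp A_*$ and $|\hat w-\omega|\le C\eta^{3/2}\le\eta$. Then
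$$g:=w_1-\hat w\ge\eta,\qquad g\asymp|1-\omega|+\eta .$$
Since $\mu$ is increasing, $|\mu(\hat w)-2|\le C\eta^2$. By (2), this is the eigenvalue bound. It also gives $n\hat\lambda\asymp np/N$, so
$$\cos^2\theta\asymp\frac{(1+\ell)N}p\,Q(\hat w).\tag{13}$$

The first part of Lemma 9 gives $Q(\hat w)\le C\eta^3/g^2=Ct/(Ng^2)$. With (13), this is the upper bound on $\cos^2\theta$.

For the lower bound let $w_0=-\sqrt{n/p}$, which corresponds to $A=0$, and put $U=nQ(w_0)$. Then $Q(w_0)$ is the squared component along $x/\|x\|$ of the top unit eigenvector of $X'X'^T$. By rotation invariance and independence, it has the stated Beta law.

We have $w_0\le\hat w\le w_1$ and $w_1-w_0\ge\sqrt{n/N}$. By convexity,
$$Q(\hat w)^{-1/2}\le Q(w_1)^{-1/2}+\frac g{w_1-w_0}\sqrt{\frac nU}\le C\eta^{-1/2}+g\sqrt{\frac NU}\le Cg\sqrt{\frac N{\min(t,U)}} .$$
The last step uses $\eta^{-1/2}\le g\eta^{-3/2}=g\sqrt{N/t}$. Now apply (13). ∎

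## 5. Lower bounds

**Lemma 10.** For $K\ge1$ there is $C_K$ with the following property. Let $L,M$ be integers with $C_K\le L\le(N/C_K)^{1/3}$ and $0\le M\le KL$. There is an event of probability at least $\exp(-C_KN/L^3)$, determined by $(a_k,b_k)_{k>M}$, on which $\mu(w)\ge2+K/L^2$ for all $w$.

*Proof.* Let $h_k=\sqrt{2/L}\,\sin(\pi(k-M-1)/L)$ for $M+2\le k\le M+L$, and $h_k=0$ otherwise. This is a unit vector. The quantity $\langle h,H(w)h\rangle$ depends only on $(a_k,b_k)_{k>M}$, and
$$\langle h,H(w)h\rangle\ge2-\pi^2/L^2+\langle h,\Gamma h\rangle+\langle h,(V-\Gamma)h\rangle .$$

All contributions to the coefficients of the $G_j$ in $\langle h,\Gamma h\rangle$ are nonnegative. Its variance is therefore at least $2(\alpha^2+\beta^2)\sum_k h_k^4\ge2/(NL)$. Put $r=(K+11)^2N/L^3$. Then
$$\mathbb P\big(\langle h,\Gamma h\rangle\ge(K+11)/L^2\big)\ge\mathbb P\big(G_1\ge\sqrt{r/2}\big)\ge2e^{-r}.$$

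For large $C_K$ we have $r\le N$, and Lemma 6(3) gives
$$\|\langle h,(V-\Gamma)h\rangle\|_{L^r}\le \frac{C((K+1)L+r)}N\le\frac1{eL^2}.$$
So this term exceeds $L^{-2}$ in absolute value with probability at most $e^{-r}$. Hence $\langle h,H(w)h\rangle\ge2+K/L^2$ with probability at least $e^{-r}$. ∎

**Proof of Theorem 3.** The two rows of the table agree up to constants when $\omega-1\asymp\eta$. Indeed, in that case $1+\ell\asymp\sqrt{p/N}$ and $R_*(1-R_*)\asymp\eta\sqrt{N/p}$.

*Case 1: $\omega>1$ and $t\le c_1N\delta^3$, with $c_1$ small.* The derivative of $\cos^2\theta$ with respect to $\log\tan^2\theta$ is $-\cos^2\theta\sin^2\theta$. Its absolute value is comparable to $R_*(1-R_*)$ as long as $|\log(\tan^2\theta/T_*)|\le1$. So (1), with $t+2$ in place of $t$, gives the upper bounds.

For large $t$, each event $\{\pm Z_i\ge\sqrt t\}$ has probability greater than $2e^{-t}$. The error in Theorem 1 is at most $\sqrt t/2$. Hence each normalized statistic is at least $\sqrt t/2$ with probability greater than $e^{-t}$, and likewise at most $-\sqrt t/2$. An admissible interval must meet both ranges. This gives the lower bounds.

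In all remaining cases $\omega\le1+K\eta$ with $K=2c_1^{-1/3}$, and Theorem 2 gives the upper bounds. For the lower bounds, fix a small universal $\varepsilon>0$. The constant $C$ in the hypothesis $t\ge C$ is chosen after $\varepsilon$.

*Case 2: $1+\varepsilon\eta\le\omega\le1+K\eta$.* Case 1 applies at $t'=c_1\varepsilon^3t/8$. Since $W_t\ge W_{t'}$, the lower bounds follow.

*Case 3: $\omega\le1+\varepsilon\eta$.* Apply Theorem 2 with $K=1$ and with $\varepsilon^3t$ in place of $t$. With probability at least $1/2$,
$$\hat\lambda-(1+\sqrt\gamma)^2\le C\varepsilon^2\sqrt\gamma\,\eta^2,\qquad\cos^2\theta\le C\varepsilon\,t\rho_t .\tag{14}$$

Next apply Lemma 10 with $K=1$, $M=0$ and $L=\lceil C'/\eta\rceil$, for a large universal $C'$. It gives $\hat\lambda-(1+\sqrt\gamma)^2\ge c\sqrt\gamma\,\eta^2$ with probability greater than $e^{-t}$.

Finally, $U$ has the law of $ng^2/(g^2+\chi^2_{n-1})$, with $g$ an independent standard normal. So for large $t\le n$,
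$$\mathbb P(U\ge t/3)\ge\tfrac12\mathbb P(g^2\ge t)>2e^{-t}.$$
By Theorem 2, $\cos^2\theta\ge ct\rho_t$ with probability greater than $e^{-t}$.

The constants in these bounds and in (14) do not depend on $\varepsilon$. For small $\varepsilon$, comparison with (14) gives both lower bounds. ∎

**Proof of Theorem 4.** For the upper bound, use (1) with $t=c_2N\delta^3$ and $c_2$ small. Outside an event of probability $3e^{-t}$ we get $\tan^2\theta\le e^{1/2}T_*$, and hence $\cos^2\theta>R_*/2$.

For the lower bound, put $w_1=\omega+2\delta$. Apply Lemma 7 and Proposition 8 with $q=1/w_1$, $w=w_1$ and $t=2$. They give $\mu(w_1)\le2+C_1\delta^2$ with probability at least $0.9$, for a universal $C_1$.

Fix an integer $K\ge C_1$, and put $L=\lfloor1/\delta\rfloor$ and $M=KL$. If $C_\varepsilon$ is large in terms of $K$, then $M<N$ and Lemma 10 applies. Let $\mathcal E$ be the event that:

- the upper-left $M\times M$ block of $H(w_1)$ has top eigenvalue at most $2+C_1\delta^2$;
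- $A\le2A_*$ and $\hat w\le\omega+\delta$;
- the off-diagonal entries satisfy $H_{k,k+1}\le2$ for all $k\le M$.

By the bound on $\mu(w_1)$, by (3) and by Lemma 6(2), we have $\mathbb P(\mathcal E)\ge1/2$. The event $\mathcal E$ depends only on $A$ and $(a_k,b_k)_{k\le M}$, so it is independent of the event in Lemma 10. Their intersection has probability at least $\exp(-C_K'N\delta^3)$. On it, $\mu:=\mu(\hat w)\ge2+C_1\delta^2$.

Let $f=f(\hat w)$, $y_k=(1-(k-1)/M)_+$ and $g_k=y_kf_k$. Then $g_1=1$ and $g$ is supported on $\{1,\dots,M\}$. Therefore
$$\langle g,(\mu-H(\hat w))g\rangle=\langle g,(\mu-H(w_1))g\rangle+w_1-\hat w\ge\delta .$$
On the other hand, $H(\hat w)f=\mu f$ gives the discrete IMS localization identity
$$\langle g,(\mu-H(\hat w))g\rangle=\sum_kH_{k,k+1}f_kf_{k+1}(y_k-y_{k+1})^2\le\frac{2\|f\|^2}{M^2}.$$
Thus $Q(\hat w)\le2/(\delta M^2)\le8\delta/K^2$. Since $n\hat\lambda\ge n+p$ and $n\lambda_*\le3(n+p)$, formula (2) gives
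$$\frac{\cos^2\theta}{R_*}=\frac A{A_*}\cdot\frac{\lambda_*}{\hat\lambda}\cdot\frac{Q(\hat w)}{1-q^2}\le\frac{48}{K^2}.$$
Choose $K$ so that $48/K^2\le\varepsilon$. ∎
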